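\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Regular algebras with the same noncommutative projective scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the noncommutative projective scheme of a noetherian Artin--Schelter regular algebra does not determine its graded module category. In dimension three, arbitrarily many regular algebras, no two of them Zhang twists of each other, can have the same projective scheme, structure sheaf included. There are also two regular algebras generated in degree one whose categories $\qgr$ are equivalent and whose categories $\gr$ are not.

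Both statements follow from a classification for a family of down-up algebras $A_\lambda$, with generators in degrees $1$ and $n-1$:

\medskip
\noindent{\bf Theorem.}
{\it Let $\lambda$ and $\mu$ be roots of unity whose orders are divisible by $n$. Then $\gr A_\lambda\simeq \gr A_\mu$ if and only if $\mu=\lambda^{\pm1}$, while $\qgr A_\lambda\simeq\qgr A_\mu$ if and only if $\mu^n=\lambda^{\pm n}$.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Let $k$ be an algebraically closed field of characteristic $0$, and let $A$ be a noetherian connected graded $k$-algebra. Following Artin and Zhang \cite{AZ}, the geometry of $A$ is carried by the category $\qgr A$ of finitely generated graded modules modulo finite-dimensional ones. The image of $A$ in this category is the structure sheaf, and we write $\Proj A$ for the category together with this object.

Much is lost in passing from $A$ to $\qgr A$. A Zhang twist of $A$ has the same graded module category as $A$ \cite{Z}, and a Veronese subring often has the same $\qgr$. However, Veronese subrings of Artin--Schelter regular algebras are usually singular. One may therefore hope that, among regular algebras, twisting is the only ambiguity.

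\begin{question}\label{q-main}
Let $A$ and $B$ be noetherian connected graded Artin--Schelter regular algebras. If $\qgr A\simeq\qgr B$, or even $\Proj A\cong\Proj B$, must $\gr A$ and $\gr B$ be equivalent?
\end{question}

The comparison between these notions of equivalence was taken up by Mori \cite{M}. For noncommutative projective planes the answer is positive.

\begin{theorem}[{\cite[Section~11]{SV}, \cite{AOU}}]\label{thm-planes}
If $A$ and $B$ are quadratic regular algebras of dimension three, then $\qgr A\simeq\qgr B$ if and only if $\gr A\simeq\gr B$. \qed
\end{theorem}

We show that the answer to both forms of Question~\ref{q-main} is negative in general. Fix an integer $n\geq2$. For $\lambda\in k\smallsetminus\{0,1\}$, let $A_\lambda$ be the algebra generated by $x$ and $y$ with relations
\begin{equation}\label{eq-rels}
\begin{split}
x^2y-(1+\lambda)xyx+\lambda yx^2&=0,\\
xy^2-(1+\lambda)yxy+\lambda y^2x&=0,
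\end{split}
\end{equation}
graded by $\deg x=1$ and $\deg y=n-1$. This is a down-up algebra in the sense of \cite{BR}. It is a noetherian domain and is regular of dimension three.

\begin{theorem}\label{ithm-class}
{\em (Proposition~\ref{prop-gr} and Theorem~\ref{thm-qgr})}
Let $\lambda$ and $\mu$ be roots of unity whose orders are divisible by $n$. Then:

$(1)$ $\gr A_\lambda\simeq\gr A_\mu$ if and only if $\mu=\lambda^{\pm1}$;

$(2)$ $\qgr A_\lambda\simeq\qgr A_\mu$ if and only if $\mu^n=\lambda^{\pm n}$.
\end{theorem}

When $\lambda$ has order exactly $n$, the equivalences in (2) preserve the structure sheaf, and the common projective scheme is commutative. Let $\phi$ be Euler's function.

\begin{theorem}\label{ithm-many}
{\em (Example~\ref{eg-many})}
Let $n\geq3$, and let
\[ C=k[s,t,X,Y]/(XY-s^n+t^n), \]
where $s,t,X$ have degree $1$ and $Y$ has degree $n-1$. There are $\phi(n)/2$ noetherian regular domains $A$ of dimension three, with pairwise inequivalent graded module categories, all of which satisfy $\Proj A\cong\Proj C$.
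\end{theorem}

In particular, no bound exists on the number of regular coordinate rings, up to twisting, of a noncommutative surface. The algebras in Theorem~\ref{ithm-many} are not generated in degree one, but adding that hypothesis does not rescue the first form of the question.

\begin{theorem}\label{ithm-cubic}
{\em (Example~\ref{eg-cubic})}
There are noetherian regular domains $A$ and $B$ of dimension three, generated in degree one, such that $\qgr A\simeq\qgr B$ and $\gr A\not\simeq\gr B$.
\end{theorem}

Thus the word ``quadratic'' cannot be dropped from Theorem~\ref{thm-planes}. Our algebras are not Koszul, and we do not settle Question~\ref{q-main} for Koszul regular algebras of higher dimension.

The closest earlier result is Van den Bergh's translation principle for noncommutative quadrics \cite{VdB}. It shows that non-isomorphic cubic regular $\zed$-algebras can have equivalent categories $\qgr$. This does not by itself answer Question~\ref{q-main}, because a $\zed$-algebra obtained by translation usually does not come from any graded ring. Theorem~\ref{ithm-cubic} exploits the fact that, at suitable roots of unity, repeated translation arrives at a second $\zed$-algebra that does. We carry out the translations directly, using a graded form of the bimodules that Hodges \cite{H} used for generalized Weyl algebras. Theorem~\ref{ithm-many} needs no translation. It is related to the fact that a singularity $XY=f_1\cdots f_n$ has different noncommutative resolutions for different orderings of the factors; see \cite{IW}.

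In Section~\ref{sec-general} we give two standard criteria for the categories $\qgr$ of two rings to be equivalent. In Section~\ref{sec-downup} we use the first to replace $A_\lambda$ by a Veronese subring, which is a generalized Weyl algebra. In Section~\ref{sec-roots} we use the second to vary the parameters of that subring. Section~\ref{sec-gr} proves part (1) of Theorem~\ref{ithm-class}, and Section~\ref{sec-main} proves part (2) and gives the examples.

We end the Introduction with our conventions. All categories and functors are $k$-linear. Modules are right modules, and noetherian means left and right noetherian. For a graded ring $R$, we write $\Gr R$ for the category of graded modules and $\gr R$ for the finitely generated ones. The quotient of $\Gr R$ by the sums of finite-dimensional modules is $\QGr R$. The $n$'th Veronese subring of $R$ is $R^{(n)}=\bigoplus_m R_{mn}$, with $R_{mn}$ placed in degree $m$. An isomorphism $\Proj R\cong\Proj S$ is an equivalence $\qgr R\to\qgr S$ that sends the image of $R$ to the image of $S$.

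\section{Idempotents and noncommutative projective schemes}\label{sec-general}

The results of this section are well known in various forms. We include proofs of the versions that we need.

\begin{lemma}\label{lem-idem}
Let $\Lambda$ be a noetherian $\zed$-graded algebra, and let $e\in\Lambda_0$ be an idempotent such that $\Lambda/\Lambda e\Lambda$ is finite-dimensional. Then $V\mapsto Ve$ induces an equivalence $\qgr\Lambda\to\qgr e\Lambda e$.
\end{lemma}

\begin{proof}
If $V$ is a noetherian $\Lambda$-module, then $Ve$ is a noetherian $e\Lambda e$-module, because $U=(U\Lambda)e$ for each $e\Lambda e$-submodule $U$ of $Ve$. The same holds on the left. In particular, $e\Lambda e$ is noetherian and $e\Lambda$ is a finitely generated left $e\Lambda e$-module.

The functor $V\mapsto Ve$ from $\gr\Lambda$ to $\gr e\Lambda e$ is exact and has the fully faithful left adjoint $-\otimes_{e\Lambda e}e\Lambda$. It therefore identifies $\gr e\Lambda e$ with the quotient of $\gr\Lambda$ by the modules that $e$ annihilates.

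It remains to show that a finitely generated module $V$ is finite-dimensional whenever $Ve$ is. The submodule $Ve\Lambda$ is a quotient of $Ve\otimes_{e\Lambda e}e\Lambda$, so it is finite-dimensional. The quotient $V/Ve\Lambda$ is finitely generated over $\Lambda/\Lambda e\Lambda$, so it is finite-dimensional too.
\end{proof}

\begin{corollary}\label{cor-veronese}
Let $A$ be a connected graded algebra such that $A^{(n)}$ is noetherian and $A$ is a finitely generated $A^{(n)}$-module on each side. Suppose that, for each residue class modulo $n$, the homogeneous elements with degree in that class generate a right ideal of finite codimension. Then $V\mapsto\bigoplus_mV_{mn}$ induces an isomorphism $\Proj A\cong\Proj A^{(n)}$.
\end{corollary}

\begin{proof}
We use the quasi-Veronese algebra of \cite{M2}. This is the graded matrix ring $\Lambda$ with
\[ \Lambda_m=(A_{mn+j-i})_{0\leq i,j<n}. \]
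It is finite on each side over its diagonal subring $(A^{(n)})^n$, so it is noetherian. Grouping the components of a module into rows $(V_{mn},\dots,V_{mn+n-1})$ gives an equivalence $\gr A\simeq\gr\Lambda$ that preserves dimension.

Let $e_0,\dots,e_{n-1}$ be the diagonal idempotents, so that $e_0\Lambda e_0=A^{(n)}$. The module $e_i\Lambda$ corresponds to a copy of $A$ generated in degree $i$. Its submodule $e_i\Lambda e_0\Lambda$ corresponds to the right ideal generated by the elements of degree congruent to $-i$. Hence $\Lambda/\Lambda e_0\Lambda$ is finite-dimensional, and Lemma~\ref{lem-idem} applies. The resulting functor sends $A$ to $A^{(n)}$.
\end{proof}

\begin{corollary}\label{cor-context}
Let $R$ and $R'$ be noetherian graded subalgebras of a graded algebra $Q$. Let $M\subseteq Q$ be a graded $(R,R')$-bimodule and $N\subseteq Q$ a graded $(R',R)$-bimodule, each finitely generated on both sides. If $MN$ is contained in $R$ with finite codimension and $NM$ is contained in $R'$ with finite codimension, then $\qgr R\simeq\qgr R'$.
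\end{corollary}

\begin{proof}
The ring
\[ \Lambda=\begin{pmatrix}R&M\\N&R'\end{pmatrix} \]
is finite on each side over $R\times R'$, so it is noetherian. Its quotients by the ideals generated by the two diagonal idempotents are $R'/NM$ and $R/MN$. Apply Lemma~\ref{lem-idem} to each idempotent.
\end{proof}

\section{Down-up algebras and their Veronese rings}\label{sec-downup}

We first realize $A_\lambda$ as a generalized Weyl algebra in the sense of Bavula \cite{Ba}; for down-up algebras this point of view comes from \cite{KMP}.

Let $D=k[s,t]$, and let $\sigma$ be the automorphism with $\sigma(s)=s$ and $\sigma(t)=\lambda t$. For $j\in\zed$, put
\[ f_j=s-\lambda^jt, \]
so that $\sigma(f_j)=f_{j+1}$. In the skew Laurent ring $k(s,t)[x^{\pm1};\sigma]$, where $xd=\sigma(d)x$, let $y=f_0x^{-1}$. Then for $i\geq1$ we have
\begin{equation}\label{eq-products}
x^iy^i=f_1f_2\cdots f_i, \qquad y^ix^i=f_0f_{-1}\cdots f_{1-i}.
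\end{equation}

\begin{lemma}\label{lem-structure}
The subalgebra generated by $x$ and $y$ is isomorphic to $A_\lambda$, and
\begin{equation}\label{eq-weights}
A_\lambda=\bigoplus_{j\geq0}Dx^j\ \oplus\ \bigoplus_{j>0}Dy^j .
\end{equation}
The elements $s$ and $t$ have degree $n$. The algebra $A_\lambda$ is a noetherian domain and is Artin--Schelter regular of dimension three.
\end{lemma}

\begin{proof}
Since $yx=s-t$, $xy=s-\lambda t$ and $\lambda\neq1$, the subalgebra contains $s$ and $t$. By \eqref{eq-products}, it equals the right side of \eqref{eq-weights}.

In the abstract algebra $A_\lambda$, define $t=(xy-yx)/(1-\lambda)$. The relations \eqref{eq-rels} then say exactly that
\[ xt=\lambda tx,\qquad ty=\lambda yt. \]
These hold in the skew Laurent ring, so $A_\lambda$ maps onto the subalgebra. They also show that the monomials $t^hx^iy^l$ span $A_\lambda$. Fix $i-l$. By \eqref{eq-products}, the image of $x^iy^l$ is $x^{i-l}$ or $y^{l-i}$ multiplied by a polynomial that is monic of degree $\min(i,l)$ in $s$. Hence the images of the monomials are linearly independent, and the map is an isomorphism.

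It follows that $A_\lambda$ is a graded iterated Ore extension $k[t][x;\alpha][y;\beta,\delta]$, where $\alpha$ and $\beta$ are automorphisms. Such an algebra is a noetherian regular domain of dimension three; compare \cite{KMP}.
\end{proof}

We say that $Dx^j$ has {\em weight} $j$ and that $Dy^j$ has weight $-j$. An element that is homogeneous for both degree and weight has degree congruent to its weight modulo $n$.

We next describe the rings that occur as Veronese subrings. Fix $q\in k^*$, and let $\tau$ be the automorphism of $D$ with $\tau(s)=s$ and $\tau(t)=qt$. Let
\[ Q=D[X^{\pm1};\tau],\qquad \deg s=\deg t=\deg X=1. \]
Given $p=(p_1,\dots,p_n)\in(k^*)^n$, put
\[ \ell_i=s-p_it,\qquad F=\ell_1\cdots\ell_n,\qquad Y=FX^{-1}. \]
Define $W(q;p)$ to be the subalgebra of $Q$ generated by $D$, $X$ and $Y$. It does not depend on the order of the $p_i$, which we call its {\em roots}. We have $\deg Y=n-1$, and
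\[ YX=F,\qquad XY=\tau(F),\qquad W(q;p)=\bigoplus_{j\geq0}DX^j\oplus\bigoplus_{j>0}DY^j. \]
The algebra $W(q;p)$ is connected graded. The elements $s$ and $t$ are normal, and the quotient by them is $k[X,Y]/(XY)$. Hence $W(q;p)$ is noetherian, by \cite[Lemma~8.2]{ATV}.

\begin{proposition}\label{prop-veronese}
For every $\lambda$, we have
\[ A_\lambda^{(n)}\cong W(\lambda^n;1,\lambda^{-1},\dots,\lambda^{1-n}). \]
If $\lambda$ has multiplicative order at least $n$, then $\Proj A_\lambda\cong\Proj A_\lambda^{(n)}$.
\end{proposition}

\begin{proof}
Write $A=A_\lambda$. The Veronese subring is the sum of the components whose weight is divisible by $n$. It is therefore generated by $D$, $X=x^n$ and
\[ y^n=f_0f_{-1}\cdots f_{1-n}X^{-1}, \]
and $X$ acts on $D$ by $\sigma^n$. This proves the first statement. By \eqref{eq-weights}, the elements $x^i$ and $y^i$ with $0\leq i<n$ generate $A$ as an $A^{(n)}$-module on either side.

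We check the remaining hypothesis of Corollary~\ref{cor-veronese}. It is trivial for the zero class. For $0<i<n$, both $x^i$ and $y^{n-i}$ have degree congruent to $i$, so it suffices to show that
\[ I=x^iA+y^{n-i}A \]
has finite codimension. This right ideal contains every component of weight at least $i$ or at most $i-n$. By \eqref{eq-products}, it also contains
\[ f_1\cdots f_i\qquad\text{and}\qquad f_0f_{-1}\cdots f_{i-n+1}. \]
The subscripts here are $n$ consecutive integers, so the corresponding linear forms are pairwise non-proportional. The two products are thus coprime binary forms, and they generate an ideal of finite codimension in $D$. Each of the finitely many remaining weight components of $A/I$ is a cyclic left $D$-module modulo at least this ideal, and so is finite-dimensional.
\end{proof}

\section{Moving the roots}\label{sec-roots}

We now show that $\qgr W(q;p)$ is unchanged when a root is multiplied by $q$, provided that it stays away from the other roots.

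\begin{proposition}\label{prop-move}
Suppose that neither $p_1$ nor $qp_1$ belongs to $\{p_2,\dots,p_n\}$. Then
\[ \qgr W(q;p_1,p_2,\dots,p_n)\simeq\qgr W(q;qp_1,p_2,\dots,p_n). \]
\end{proposition}

\begin{proof}
For $u,v\in\zed^n$, define a graded subspace of $Q$ by
\[ B(u,v)=\bigoplus_{j\in\zed}\ D\cdot\Bigl(\prod_{i=1}^n\ \prod_{v_i+j<m\leq u_i}\tau^m(\ell_i)\Bigr)X^j, \]
where an empty product is $1$. For any integers $\alpha,\beta,\gamma$, we have the inclusion of intervals $(\gamma,\alpha]\subseteq(\gamma,\beta]\cup(\beta,\alpha]$. Apply this with $\alpha=u_i$, $\beta=v_i+j$ and $\gamma=w_i+j+j'$. It gives
\[ B(u,v)\,B(v,w)\subseteq B(u,w). \]
Since $\tau^m(\ell_i)=s-q^mp_it$, we also have
\[ B(u,u)=W(q;q^{u_1}p_1,\dots,q^{u_n}p_n). \]

Let $\epsilon=(1,0,\dots,0)$, and put
\[ R=B(0,0),\qquad R'=B(\epsilon,\epsilon),\qquad M=B(0,\epsilon),\qquad N=B(\epsilon,0). \]
The rings $R$ and $R'$ are the two rings in the statement. Write $\ell=\ell_1$ and $G=\ell_2\cdots\ell_n$. Directly from the definition,
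\[ 1,\ GX^{-1}\in M,\qquad \tau(\ell),\ X\in N. \]
Hence $N\subseteq R\cap R'$, $M\tau(\ell)\subseteq R$ and $\tau(\ell)M\subseteq R'$. As $Q$ is a domain and $R$ and $R'$ are noetherian, $M$ and $N$ are finitely generated on both sides.

The ideal $MN$ of $R$ contains
\[ \tau(\ell),\qquad X,\qquad GX^{-1}\cdot X=G,\qquad GX^{-1}\cdot\tau(\ell)=\ell GX^{-1}. \]
So $R/MN$ is a quotient of $D/(\tau(\ell),G)$. This is finite-dimensional because $qp_1$ is not among $p_2,\dots,p_n$. Similarly, the ideal $NM$ of $R'$ contains
\[ \tau(\ell),\qquad X,\qquad X\cdot GX^{-1}=\tau(G),\qquad \tau(\ell)GX^{-1}. \]
So $R'/NM$ is a quotient of $D/(\tau(\ell),\tau(G))$. This is finite-dimensional because $p_1$ is not among $p_2,\dots,p_n$. The result follows from Corollary~\ref{cor-context}.
\end{proof}

\begin{corollary}\label{cor-suff}
Let $\lambda$ and $\mu$ be roots of unity whose orders are divisible by $n$. If $\lambda^n=\mu^n$, then $\qgr A_\lambda\simeq\qgr A_\mu$.
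\end{corollary}

\begin{proof}
Let $q=\lambda^n=\mu^n$, and let $m$ be the order of $q$. Both $\lambda$ and $\mu$ have order $mn$, so they generate the same cyclic subgroup $H$ of $k^*$, and $\ang q$ has index $n$ in $H$. Each of the lists
\[ 1,\lambda^{-1},\dots,\lambda^{1-n}\qquad\text{and}\qquad 1,\mu^{-1},\dots,\mu^{1-n} \]
contains exactly one element from each coset of $\ang q$ in $H$.

Up to order, we may therefore pass from the first list to the second by repeatedly multiplying one entry by $q$. At every stage the entries lie in distinct cosets, so Proposition~\ref{prop-move} applies to each step. Now use Proposition~\ref{prop-veronese}.
\end{proof}

\section{Graded equivalences}\label{sec-gr}

To compare graded module categories we use $\zed$-algebras, as in \cite{Z,S}. For a graded algebra $A$, put $\overline A_{ij}=A_{j-i}$, with the products $\overline A_{ij}\times\overline A_{jl}\to\overline A_{il}$ inherited from $A$. If $P_i$ is the free module on a generator of degree $i$, then $\overline A_{ij}=\Hom_{\gr A}(P_j,P_i)$. An isomorphism $\overline A\cong\overline B$ that preserves the indices induces an equivalence $\gr A\simeq\gr B$.

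In $\overline{A_\lambda}$, we write $x_i$ and $y_i$ for the copies of $x$ and $y$ with first index $i$.

\begin{proposition}\label{prop-gr}
Let $\lambda,\mu\in k\smallsetminus\{0,1\}$. Then $\gr A_\lambda\simeq\gr A_\mu$ if and only if $\mu=\lambda^{\pm1}$.
\end{proposition}

\begin{proof}
The substitution $x_i\mapsto x_i$, $y_i\mapsto\lambda^iy_i$ takes each relation \eqref{eq-rels} for $\lambda$, at each starting index, to a nonzero multiple of the corresponding relation for $\lambda^{-1}$. This gives $\gr A_\lambda\simeq\gr A_{\lambda^{-1}}$.

Conversely, write $A=A_\lambda$ and $B=A_\mu$, and suppose that $\gr A\simeq\gr B$. In each category the indecomposable projectives are the $P_i$. Since $x^r\neq0$ for all $r$, we have $\Hom(P_j,P_i)\neq0$ exactly when $j\geq i$. The equivalence therefore induces an order-preserving bijection of $\zed$, which is a translation. After composing with a shift, we obtain an index-preserving isomorphism $\theta:\overline A\to\overline B$.

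{\em Case 1: $n\geq3$.} The degree one components are spanned by $x$. After rescaling the identifications of the projectives, we may assume that $\theta(x_i)=x_i$ for all $i$. The degree $n-1$ components have basis $y,x^{n-1}$, so
\[ \theta(y_i)=\beta_iy+\gamma_ix^{n-1},\qquad \beta_i\neq0. \]
Apply $\theta$ to the first relation in \eqref{eq-rels}, starting at the index $i$, and take the component of weight one. We obtain
\[ \beta_{i+2}\,x^2y-(1+\lambda)\beta_{i+1}\,xyx+\lambda\beta_i\,yx^2=0\qquad\text{in }B. \]
In $B$, the three monomials here are $(s-\mu^2t)x$, $(s-\mu t)x$ and $(s-t)x$. They span a two-dimensional space, so the only linear relation among them, up to a scalar, has coefficients $(1,-(1+\mu),\mu)$. Thus for all $i$,
\[ (1+\lambda)\beta_{i+1}=(1+\mu)\beta_{i+2},\qquad \lambda\beta_i=\mu\beta_{i+2}. \]
Using the first equation twice gives $(1+\lambda)^2\beta_0=(1+\mu)^2\beta_2$. Dividing by $\lambda\beta_0=\mu\beta_2$ gives
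\[ \frac{(1+\lambda)^2}{\lambda}=\frac{(1+\mu)^2}{\mu}, \]
and so $\mu=\lambda^{\pm1}$.

{\em Case 2: $n=2$.} Let $V_i=\overline A_{i,i+1}$, with basis $x_i,y_i$. The kernel $\mathcal R$ of $V_0\otimes V_1\otimes V_2\to\overline A_{03}$ is spanned by the two relations. As in \cite{ATV}, consider the set $E\subseteq\PP(V_0^*)\times\PP(V_1^*)$ of pairs that extend to a triple on which $\mathcal R$ vanishes. The isomorphism $\theta$ identifies $E$ with the corresponding set for $B$, by projective linear maps on the two factors.

The set $E$ is the zero locus of
\[ \det\begin{pmatrix}
\lambda y_0x_1-(1+\lambda)x_0y_1 & x_0x_1\\
\lambda y_0y_1 & x_0y_1-(1+\lambda)y_0x_1
\end{pmatrix}, \]
and this determinant equals
\[ -(1+\lambda)(x_0y_1-y_0x_1)(x_0y_1-\lambda y_0x_1). \]
Thus $E$ is the whole product exactly when $\lambda=-1$. Otherwise, $E$ is the union of the graphs of two isomorphisms $g,g':\PP(V_0^*)\to\PP(V_1^*)$. The automorphism $g^{-1}g'$ has two fixed points, with multipliers $\lambda$ and $\lambda^{-1}$. In either case $E$ determines the set $\{\lambda,\lambda^{-1}\}$, so again $\mu=\lambda^{\pm1}$.
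\end{proof}

\section{Classifying the categories $\qgr A_\lambda$}\label{sec-main}

To finish the classification, we must recover $\{q,q^{-1}\}$ from the category $\qgr W(q;p)$. We do this using self-extensions of simple objects.

Let $P$ be a simple object of an abelian category, and let $c\in k^*$. We say that $P$ has {\em type $c$} if $\Ext^1(P,P)$ has a basis $\xi,\eta$ with
\[ \xi^2=\eta^2=0,\qquad \xi\eta=-c\,\eta\xi\neq0 \]
in the Yoneda algebra. In that case $(\alpha\xi+\beta\eta)^2=\alpha\beta(1-c)\eta\xi$. If $c\neq1$, the only square-zero lines are therefore $k\xi$ and $k\eta$. If $c=1$, every element has square zero. So the set $\{c,c^{-1}\}$ is determined by $P$.

\begin{lemma}\label{lem-types}
Let $q$ be a root of unity, and suppose that $p_1,\dots,p_n$ lie in distinct cosets of $\ang q$. Then $\qgr W(q;p)$ has a simple object of type $q$. Every simple object that has a type has type $1$ or $q^{\pm1}$.
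\end{lemma}

\begin{proof}
Write $W=W(q;p)$, and let $m$ be the order of $q$. The elements $s$, $t^m$, $X^m$ and $Y^m$ are central. Multiplication by a central homogeneous element $z$ is either zero or invertible on a simple object $P$ of $\qgr W$. Since $t$ is normal, $t$ acts as zero on $P$ if $t^m$ does.

If $z$ has positive degree and is invertible on $P$, then the Yoneda algebra of $P$ may be computed in $\Gr W[z^{-1}]$. Indeed, the localization functor $\QGr W\to\Gr W[z^{-1}]$ is exact and has an exact, fully faithful right adjoint, and $P$ lies in the image of that adjoint. Conversely, a finitely generated simple object of $\Gr W[z^{-1}]$ comes from a simple object of $\qgr W$.

We have $W[X^{-m}]=D[X^{\pm1};\tau]$. Graded modules over this ring are the same as modules over its degree zero part, which is the quantum plane
\[ \mathcal O=k\ang{u,v}/(vu-quv),\qquad u=sX^{-1},\quad v=tX^{-1}. \]
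There are three cases.

{\em Case 1: $s$ and $t$ both act as zero.} Then $P$ is a simple object of the category $\qgr k[X,Y]/(XY)$. It is represented by $k[X]$ or by a shift of $k[Y]$.

The object $k[X]$ corresponds to $\mathcal O/(u,v)$. Its Yoneda algebra is the quadratic dual of $\mathcal O$, so it has type $q$. This proves the first assertion.

For $k[Y]$, we work over $W[Y^{-m}]=D[Y^{\pm1};\tau^{-1}]$. If $n=2$, the same argument gives type $q^{\pm1}$. If $n>2$, a self-extension of $P$ is concentrated in a single residue class of degrees modulo $n-1$. It is then annihilated by $s$ and $t$, which have degree one, so it is a graded $k[Y^{\pm1}]$-module and splits. Hence $P$ has no type.

{\em Case 2: exactly one of $s$ and $t$ acts as zero.} The element $X^mY^m$ is a product of forms $s-ct$ with $c\neq0$, so it acts invertibly, and hence so does $X^m$. Thus $P$ corresponds to a one-dimensional $\mathcal O$-module on which exactly one of $u$ and $v$ vanishes. If $q=1$, then $P$ has type $1$. If $q\neq1$, the relation $vu=quv$ forces the same generator to vanish on every self-extension of $P$. Then $\Ext^1(P,P)$ is one-dimensional, and $P$ has no type.

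{\em Case 3: $s$ and $t^m$ both act invertibly.} Now $P$ corresponds to a simple module over
\[ U=W[t^{-1}]/(s-1). \]
This ring is finite over the central subring $Z$ generated by $T^{\pm1}$, $X^m$ and $Y^m$, where $T=t^m$. The defining relation of $Z$ is
\[ X^mY^m=\prod_{i=1}^n(1-p_i^mT). \]
The $p_i^m$ are distinct, so $Z$ is the coordinate ring of a smooth surface. Let $\widehat Z$ and $\widehat U$ be the completions at the maximal ideal of $Z$ that annihilates $P$.

The ring $\widehat Z[t]/(t^m-T)$ is a product of $m$ copies of $\widehat Z$. Its primitive idempotents $e_0,\dots,e_{m-1}$ are permuted cyclically by $\tau$. The zeros of $F(1,t)$ lie in distinct $\tau$-orbits, so $YX=F(1,t)$ is a unit in all but at most one of these factors. Whenever $YXe_i$ is a unit, $X$ and $Y$ give an isomorphism between $e_i\widehat U$ and $\tau(e_i)\widehat U$. Removing at most one edge from a cycle leaves it connected, so all the modules $e_i\widehat U$ are isomorphic.

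Moreover, $e_0X^je_0=e_0Y^je_0=0$ unless $m$ divides $j$. It follows that $e_0\widehat Ue_0\cong\widehat Z$, and hence $\widehat U\cong M_m(\widehat Z)$. The Yoneda algebra of $P$ is therefore the exterior algebra on two generators, and $P$ has type $1$.
\end{proof}

\begin{theorem}\label{thm-qgr}
Let $\lambda$ and $\mu$ be roots of unity whose orders are divisible by $n$. Then $\qgr A_\lambda\simeq\qgr A_\mu$ if and only if $\mu^n=\lambda^{\pm n}$.
\end{theorem}

\begin{proof}
If $\mu^n=\lambda^n$, apply Corollary~\ref{cor-suff}. If $\mu^n=\lambda^{-n}$, first replace $\lambda$ by $\lambda^{-1}$, using Proposition~\ref{prop-gr}. A graded equivalence preserves modules of finite length, so it induces an equivalence of the categories $\qgr$.

For the converse, Proposition~\ref{prop-veronese} identifies $\qgr A_\lambda$ with $\qgr W(\lambda^n;p)$. We saw in the proof of Corollary~\ref{cor-suff} that the roots $p_i$ lie in distinct cosets of $\ang{\lambda^n}$. By Lemma~\ref{lem-types}, the category determines the set $\{1,\lambda^n,\lambda^{-n}\}$. Hence $\mu^n=\lambda^{\pm n}$.
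\end{proof}

Together with Proposition~\ref{prop-gr}, this proves Theorem~\ref{ithm-class}. We conclude with the two examples promised in the Introduction.

\begin{example}\label{eg-many}
Let $n\geq3$, and let $\lambda$ be a primitive $n$'th root of unity. Then $q=1$, and the roots of $A_\lambda^{(n)}$ are all the $n$'th roots of unity. So $F=s^n-t^n$, and
\[ A_\lambda^{(n)}\cong C=k[s,t,X,Y]/(XY-s^n+t^n), \]
whichever primitive root we chose. By Proposition~\ref{prop-veronese}, $\Proj A_\lambda\cong\Proj C$. By Proposition~\ref{prop-gr}, these algebras fall into exactly $\phi(n)/2$ classes under graded equivalence. This proves Theorem~\ref{ithm-many}.

The first case with more than one class is $n=5$, where $A_\lambda$ and $A_{\lambda^2}$ have isomorphic projective schemes but are not twists of each other.
\end{example}

\begin{example}\label{eg-cubic}
Let $n=2$, so that $x$ and $y$ both have degree one, and let $\zeta$ be a primitive eighth root of unity. Then $-\zeta=\zeta^5$ also has order eight and has the same square as $\zeta$, but it is neither $\zeta$ nor $\zeta^{-1}$. By Theorem~\ref{ithm-class},
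\[ \qgr A_\zeta\simeq\qgr A_{-\zeta}\qquad\text{and}\qquad \gr A_\zeta\not\simeq\gr A_{-\zeta}. \]
This proves Theorem~\ref{ithm-cubic}. Explicitly, $q=\zeta^2$ satisfies $q^2=-1$, and the equivalence comes from two applications of Proposition~\ref{prop-move}, which move the roots as follows:
\[ (1,\zeta^{-1})\ \longmapsto\ (1,\zeta)\ \longmapsto\ (1,-\zeta^{-1}). \]
\end{example}

\begin{remark}
In both examples the inequivalent algebras are Galois conjugate, so their graded module categories are related by semilinear equivalences. The equivalences of the categories $\qgr$ constructed above are $k$-linear. We do not claim that the equivalence in Example~\ref{eg-cubic} preserves the structure sheaf.
\end{remark}

\end{document}
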